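# The noise threshold in the quantum Birkhoff problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unital quantum channel on the $d\times d$ matrices is *mixed unitary* if it is an average of unitary conjugations. Let $\Omega$ be the completely depolarizing channel, and let $p_d$ be the largest $p$ such that $p\Phi+(1-p)\Omega$ is mixed unitary for every unital channel $\Phi$. Watrous proved that $p_d\ge 1/(d^2-1)$. We show that $1/p_d=\log d+O(\log\log d)$. The lower bound for $p_d$ persists when $\Omega$ is replaced by the conditional expectation onto any unital $*$-subalgebra fixed by $\Phi$. The upper bound comes from subspaces of $\ell_\infty^N$ which are far from having the $2$-summing property.

## 0. Introduction

Every doubly stochastic matrix is an average of permutation matrices. The quantum counterpart of a doubly stochastic matrix is a *unital channel*; that is, a map on the algebra $M_d$ of complex $d\times d$ matrices of the form
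$$\Phi(Y)=\sum_i K_iYK_i^*,\qquad \sum_iK_i^*K_i=\sum_iK_iK_i^*=I .$$
The channel is *mixed unitary* if it is a convex combination of maps $Y\mapsto UYU^*$ with $U$ unitary. (These are the channels which can be undone using the outcome of a measurement on the environment [GW].) Birkhoff's theorem has no quantum analogue when $d\ge3$ [LS], even asymptotically for tensor powers [HM].

Enough noise restores the theorem. Put $\Omega(Y)=\operatorname{tr}(Y)I/d$, and let $p_d$ be the largest $p\le1$ for which $p\Phi+(1-p)\Omega$ is mixed unitary for every unital channel $\Phi$. Mendl and Wolf [MW] showed that every unital channel is an affine combination of unitary conjugations, and Watrous [W] proved that $p_d\ge1/(d^2-1)$. Kribs, Levick, Pereira and Rahaman [KLPR] extended Watrous' theorem to channels which fix a subalgebra, with a constant depending on the algebra. These results leave open the true size of $p_d$, and we know of no earlier lower bound of better order. Here we prove that, for $d\ge3$,
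$$\log d-7\log\log d-C\ \le\ \frac1{p_d}\ \le\ \log d+3\log\log d+C, \tag{0.1}$$
where $C$ is an absolute constant and logarithms are natural. In particular, $p_d\log d\to1$.

The starting point is an idea of Arias, Figiel, Johnson and Schechtman [AFJS]. They detect the failure of the $2$-summing property by finding a subspace $X$ of $\ell_\infty^N$ which contains vectors with $\sum|x_i|^2\equiv1$, but no single *flat* (unimodular) vector. The failure is measured by means of the formal identity from $L_\infty$ to $L_2$ and the orthogonal projection onto $X$. A unital channel is a system of matrices whose square functions are flat, and a unitary is a flat matrix, so the same comparison can be made here.

In section 2 we explain this connection and reduce the problem of decomposing a channel exactly to an inequality. In section 3 we make the obstruction of [AFJS] quantitative and show that it survives noise. This gives the left side of (0.1).

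The right side is proved in section 4, in the generality of [KLPR]. A Gaussian combination of the $K_i$, divided by about $\sqrt{\log d}$, is usually a contraction. This step is familiar from quadratic optimization, both for scalars [NRT], [CW] and for matrices [N], [S]; see also [NRV]. It remains to pass from a contraction to a unitary while adding only noise proportional to $\Omega$, up to small errors. The main new ingredient, Lemma 4.2, does this by applying a Möbius transformation to a suitably weighted random permutation.

Section 5 contains three consequences. One of them determines, up to an absolute factor, the largest operator norm ball of mixed unitary channels around $\Omega$.

## 1. Preliminaries.

Throughout, $B$ is a unital $*$-subalgebra of $M_d$. The main case is $B=M_d$. We identify $B$ with $\bigoplus_jM_{n_j}$, write $A_j$ for the blocks of $A\in B$, and put $\langle A,H\rangle=\sum_j\operatorname{tr}(H_j^*A_j)$. The operator norm is $\|\cdot\|$, and $\|\cdot\|_2$ is the unnormalized Hilbert–Schmidt or Euclidean norm.

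Let $\operatorname{Ad}_K(Y)=KYK^*$ for $Y\in M_d$, and let $\mathcal L(B)$ be the real span of the maps $\operatorname{Ad}_K$ with $K\in B$. To $\Phi=\sum c_i\operatorname{Ad}_{K_i}$ we attach the form
$$q_\Phi(H)=\sum_ic_i|\langle K_i,H\rangle|^2,\qquad H\in B .$$
Each of $\Phi$ and $q_\Phi$ determines, and is determined by, the tensor $\sum c_iK_i\otimes\overline{K_i}$. Thus $\Phi\mapsto q_\Phi$ is a linear isomorphism of $\mathcal L(B)$ onto the Hermitian quadratic forms on $B$. We write $\Phi\le\Psi$ if $q_\Phi\le q_\Psi$. Equivalently, $\Psi-\Phi$ is a sum of maps $\operatorname{Ad}_K$ with $K\in B$. This is the completely positive order.

Call a finite family $(K_i)$ in $B$ a *flat system* if $\sum K_i^*K_i=\sum K_iK_i^*=I$. The corresponding channels form the compact convex set
$$\mathcal D(B)=\{\Phi\in\mathcal L(B):\ \Phi\ge0,\ \Phi(I)=\Phi^*(I)=I\}.$$
These are exactly the unital channels which fix the commutant $B'$ pointwise. Indeed, if a unital channel fixes $Y$, $Y^*$ and $YY^*$, then expansion gives $\sum[K_i,Y][K_i,Y]^*=0$.

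Let $\mathcal U(B)$ be the convex hull of the maps $\operatorname{Ad}_U$ with $U$ unitary in $B$. It is compact, so it contains $\mathbb E\operatorname{Ad}_U$ for every random unitary $U$ in $B$. When $U$ has Haar distribution, this average is the trace preserving conditional expectation onto $B'$. We denote it by $\Omega$, in agreement with the introduction when $B=M_d$. We have
$$q_\Omega(H)=\sum_j\|H_j\|_2^2/n_j .$$
Let $p(B)$ be the largest $p\in[0,1]$ with $p\,\mathcal D(B)+(1-p)\Omega\subset\mathcal U(B)$. The inclusion then holds for all smaller $p\ge0$, and $p_d=p(M_d)$.

The letters $g_i$ denote independent standard complex Gaussian variables. If $\xi=\sum g_i\xi_i$ takes values in a Hilbert space, then $\mathbb E\|\xi\|^4\le2(\mathbb E\|\xi\|^2)^2$. Hence, for every event $F$,
$$\mathbb E\big(\|\xi\|^21_F\big)\le(2\,\mathbb P(F))^{1/2}\,\mathbb E\|\xi\|^2. \tag{1.1}$$

We also need a form of the noncommutative Khintchine inequality due to Haagerup and Thorbjørnsen [HT] and Buchholz [B]. Its proof is recalled because it is used again in section 5.

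**Lemma 1.1.** *Let $(K_i)$ be a flat system and $G=\sum g_iK_i$. Then $\mathbb E(G^*G)^m\le m!\,I$ and $\mathbb E(GG^*)^m\le m!\,I$ for all $m$. Consequently,*
$$\mathbb P(\|G\|^2>s)\le d\,s\,e^{1-s}\qquad(s\ge1). \tag{1.2}$$

**Proof:** By Wick's formula, $\mathbb E(G^*G)^m$ is the sum, over the permutations $\pi$ of $\{1,\dots,m\}$, of the operators
$$\sum_{i_1,\dots,i_m}K_{i_1}^*K_{i_{\pi(1)}}\cdots K_{i_m}^*K_{i_{\pi(m)}}. \tag{1.3}$$
Read such a word from right to left, writing $A_i$ for the current letter $K_i$ or $K_i^*$. At the first occurrence of an index, create a tensor factor by the map $\xi\mapsto\sum A_i\xi\otimes e_i$. At its second occurrence, remove that factor by the map $\xi\otimes e_i\mapsto A_i\xi$. Flatness makes both maps contractions, so (1.3) has norm at most one. The same argument applies to $GG^*$.

It follows that $\mathbb E\operatorname{tr}e^{uG^*G}\le d/(1-u)$ for $0\le u<1$. Markov's inequality with $u=1-1/s$ gives (1.2). ∎

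## 2. General results.

Membership in $\mathcal U(B)$ is an exact condition, while our construction is only approximate. The first proposition shows that an error of the right sign can be removed.

**Proposition 2.1.** *Let $\mathcal C\subset\mathcal D(B)$ be compact and convex, and let $0<p<\alpha\le1$. Suppose that for every $\Phi\in\mathcal D(B)$ there is $\Lambda\in\mathcal C$ with*
$$\Lambda\le\alpha\Phi+(1-p)\Omega .$$
*Then $p\,\mathcal D(B)+(1-p)\Omega\subset\mathcal C$.*

**Proof:** Given $\Phi$ and $\Lambda$, put
$$\Psi=\frac{\alpha\Phi+(1-p)\Omega-\Lambda}{\alpha-p}.$$
Then $\Psi\ge0$ and $\Psi(I)=\Psi^*(I)=I$, so $\Psi\in\mathcal D(B)$. Moreover,
$$p\Phi+(1-p)\Omega=\frac p\alpha\,\Lambda+\Big(1-\frac p\alpha\Big)\big(p\Psi+(1-p)\Omega\big).$$
Fix a norm on $\mathcal L(B)$, and let $\rho$ be the largest distance from a point of $p\,\mathcal D(B)+(1-p)\Omega$ to $\mathcal C$. By convexity, $\rho\le(1-p/\alpha)\rho$. Hence $\rho=0$. ∎

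The obstruction in the other direction is visible in dimension four. The next example is the complex case of [AFJS, Example 2.3], read as a statement about channels. Diagonal channels of this kind also appear in [LS].

**Example 2.2.** *Let $K_1,K_2$ be the diagonal matrices with diagonals*
$$x_1=\big(1,0,\tfrac1{\sqrt2},\tfrac1{\sqrt2}\big),\qquad x_2=\big(0,1,\tfrac i{\sqrt2},\tfrac1{\sqrt2}\big).$$
*Then $\Phi=\operatorname{Ad}_{K_1}+\operatorname{Ad}_{K_2}$ is a unital channel which is not mixed unitary.*

**Proof:** The system is flat because $|x_1|^2+|x_2|^2\equiv1$. The form $q_\Phi$ vanishes on the orthogonal complement of $\operatorname{span}\{K_1,K_2\}$, so any unitary in a decomposition of $\Phi$ would lie in this span. If $ux_1+vx_2$ is flat, the first two coordinates give $|\bar uv|=1$, while the last two give $\bar uv=0$. ∎

The number $p(B)$ also has a dual description.

**Proposition 2.3.** *Let $0<p\le1$. Then $p\le p(B)$ if and only if, for every Hermitian quadratic form $Q$ on $B$ and every flat system $(K_i)$,*
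$$\sum_iQ(K_i)-\int Q(U)\,dU\ \le\ \frac1p\Big(\max_UQ(U)-\int Q(U)\,dU\Big).$$
*Here $U$ ranges over the unitary group of $B$, and $dU$ is Haar probability measure.*

**Proof:** The linear functionals on $\mathcal L(B)$ are the maps $\sum c_i\operatorname{Ad}_{K_i}\mapsto\sum c_iQ(K_i)$. The inequality says that none of them separates $p\Phi+(1-p)\Omega$ from $\mathcal U(B)$. ∎

Thus (0.1) also gives the asymptotically best constant in a matrix version of the logarithmic Grothendieck inequality of [NRT] and [CW]. In the scalar inequality, the logarithm was shown to be necessary in [AMMN].

## 3. The diagonal case.

In this section $B=M_d$, and the channels come from diagonal flat systems. Once noise is added, the unitaries in a decomposition need not be diagonal. Their diagonals, however, must stay close to the span of the system.

For a subspace $X$ of complex $\ell_\infty^N$, put
$$\theta(X)=\sup\{N^{-1/2}\|x\|_2:\ x\in X,\ \|x\|_\infty\le1\}.$$
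This is the norm of the operator $I^X_{\infty,2}$ of [AFJS]. If $X$ contains vectors with $\sum|x_i|^2\equiv1$, that operator has $2$-summing norm one. A small value of $\theta(X)$ then means that $X$ is far from having the $2$-summing property.

**Proposition 3.1.** *Suppose that $X\subset\ell_\infty^N$ contains $x_1,\dots,x_k$ with $\sum|x_i|^2\equiv1$. If $r$ is a positive integer and $d\ge rN$, then*
$$\sqrt{p_d}\le(1+1/r)\,\theta(X).$$

**Proof:** Partition $\{1,\dots,d\}$ into sets $I_1,\dots,I_N$, each with at least $r$ elements. Let $K_i$ be the diagonal matrix which equals $x_i(a)$ on $I_a$. This is a flat system. With $p=p_d$, there is therefore a random unitary $U$ such that
$$\mathbb E|\langle U,H\rangle|^2=p\sum_i|\langle K_i,H\rangle|^2+\frac{1-p}d\|H\|_2^2\qquad(H\in M_d).$$

Define $f(a)=|I_a|^{-1}\sum_{l\in I_a}U_{ll}$, so that $\|f\|_\infty\le1$. Given $h\in\mathbb C^N$, take for $H$ the diagonal matrix which equals $h(a)/|I_a|$ on $I_a$. We get
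$$\mathbb E|\langle f,h\rangle|^2=p\sum_i|\langle x_i,h\rangle|^2+\frac{1-p}d\sum_a\frac{|h(a)|^2}{|I_a|}. \tag{3.1}$$
Let $P$ be the orthogonal projection of $\ell_2^N$ onto $X$. Summing (3.1) over orthonormal bases of $X$ and of $X^\perp$ gives
$$\mathbb E\|Pf\|_2^2\ge pN,\qquad \mathbb E\|f-Pf\|_2^2\le\frac N{dr}\le\frac1{r^2}.$$
On the other hand, since $Pf\in X$,
$$N^{-1/2}\|Pf\|_2\le\theta(X)\|Pf\|_\infty\le\theta(X)\big(1+\|f-Pf\|_2\big).$$
Taking $L_2$ norms over the probability space completes the proof. ∎

Subspaces with small $\theta$ come from the usual net argument, as in [FLM]. We need to keep track of the leading constant.

**Example 3.2.** *Let $k\ge13$ and $L>k^2$ be integers, and put $s=\log(L/k^2)$. There is a subspace $X$ of $\ell_\infty^{kL}$, spanned by vectors with $\sum_{i=1}^k|x_i|^2\equiv1$, such that*
$$\theta(X)^{-2}\ge s-\frac{s^2}{2k}-\frac2k .$$

**Proof:** Choose $L$ independent Haar distributed orthonormal bases of $\mathbb C^k$, and list their members as $v_1,\dots,v_N$, where $N=kL$. Let $X$ consist of the vectors $x_\xi=(\langle\xi,v_a\rangle)_{a\le N}$, and put $x_i=x_{e_i}$. Then $\sum|x_i|^2\equiv1$ and $N^{-1}\|x_\xi\|_2^2=\|\xi\|_2^2/k$.

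Put $u=1-e^{-s/k}$. For a fixed unit vector $\xi$ and a uniformly distributed unit vector $v$,
$$\mathbb P(|\langle\xi,v\rangle|^2\ge u)=(1-u)^{k-1}\ge e^{-s}=k^2/L .$$
Using only the first vector of each basis, we get $\mathbb P(\|x_\xi\|_\infty^2<u)\le e^{-k^2}$.

The unit sphere of $\mathbb C^k$ has a $k^{-2}$-net with at most $(3k^2)^{2k}<e^{k^2}$ points. So, for some choice of the bases, $\|x_\xi\|_\infty^2\ge u$ on the net. Then $\|x_\xi\|_\infty^2\ge u-2k^{-2}$ on the whole sphere, and
$$\theta(X)^{-2}\ge ku-\frac2k\ge s-\frac{s^2}{2k}-\frac2k .\qquad∎$$

**Theorem 3.3.** *There is an absolute constant $C$ such that $1/p_d\ge\log d-7\log\log d-C$ for all $d\ge3$.*

**Proof:** We may assume that $d$ is large. Take
$$r=\lceil\log d\rceil,\qquad k=\lceil\log^2d\rceil,\qquad L=\lfloor d/(rk)\rfloor .$$
In Example 3.2 we then have $s=\log d-7\log\log d+o(1)$ and $\theta(X)^{-2}\ge s-1$. Proposition 3.1 gives
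$$1/p_d\ge(s-1)(1-2/r)\ge s-3 .\qquad∎$$

## 4. The general case.

We now show that, to first order, no channel needs more noise than the diagonal channels of section 3.

**Theorem 4.1.** *There is an absolute constant $C$ such that, for $d\ge3$ and every unital $*$-subalgebra $B$ of $M_d$,*
$$1/p(B)\le\log d+3\log\log d+C .$$
*Together with Theorem 3.3, this gives (0.1).*

**Proof:** The argument rests on a lemma about a single contraction. We first derive the theorem from it.

**Lemma 4.2.** *Let $T\in M_n$ satisfy $\|T\|^2\le1-\delta$, where $\delta>0$. Put*
$$\tau=\|T\|_2^2/n,\qquad\beta=\tau^2+\delta^{-3}1_{\{\tau>1/6\}} .$$
*There is a random unitary $U\in M_n$ with $\mathbb EU=T$ such that, for all $H\in M_n$,*
$$n\,\mathbb E|\langle U-T,H\rangle|^2=(1+\tau)\|H\|_2^2-\|H^*T\|_2^2-\|TH^*\|_2^2+R(H), \tag{4.1}$$
*where*
$$|R(H)|\le\|TT^*H\|_2^2+\|HT^*T\|_2^2+50\beta\|H\|_2^2 .$$
*The law of $U$ can be chosen to depend measurably on $T$.*

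**Reduction to Lemma 4.2:** Let $\Phi\in\mathcal D(B)$ be given by the flat system $(K_i)$, and let $G=\sum g_iK_i$. For $\lambda>1$ put
$$\varepsilon=\big(2\,\mathbb P(\|G\|^2>\lambda-1)\big)^{1/2}.$$

**Claim:** *There is an absolute constant $A$ such that, with $\eta=2\varepsilon/\lambda+A/\lambda^2$, some $\Lambda\in\mathcal U(B)$ satisfies*
$$-\frac\varepsilon\lambda\Phi-\eta\,\Omega\ \le\ \Lambda-\frac1\lambda\Phi-\Big(1-\frac1\lambda\Big)\Omega\ \le\ \eta\,\Omega . \tag{4.2}$$

Granting the claim, take $\lambda=\log d+3\log\log d+C_0$, where $C_0$ is a large absolute constant. Since $\lambda\le(4+C_0)\log d$, (1.2) gives
$$\lambda^2\varepsilon^2\le2d\lambda^3e^{2-\lambda}\le2(4+C_0)^3e^{2-C_0}\le1 .$$
Thus $\eta\le(A+2)/\lambda^2$ for every $\Phi$. We may assume that $C_0\ge2(A+2)$. By the right side of (4.2), Proposition 2.1 applies to $\mathcal C=\mathcal U(B)$ with
$$\alpha=\frac1\lambda,\qquad p=\frac1\lambda-\frac{A+2}{\lambda^2}.$$
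Since $1/p\le\lambda+2(A+2)$, the theorem follows.

**Proof of claim:** Put $T=\lambda^{-1/2}G$ if $\|G\|^2\le\lambda-1$, and $T=0$ otherwise. Conditionally on $G$, apply Lemma 4.2 with $\delta=1/\lambda$ independently to each block $T_j$. This produces a random unitary $U=(U_j)$ in $B$. Let $\Lambda=\mathbb E\operatorname{Ad}_U$. The matrices $U_j-T_j$ are conditionally independent and centered, so
$$q_\Lambda(H)=\mathbb E|\langle T,H\rangle|^2+\sum_j\mathbb E|\langle U_j-T_j,H_j\rangle|^2. \tag{4.3}$$
By (1.1), the first term lies between $(1-\varepsilon)q_\Phi(H)/\lambda$ and $q_\Phi(H)/\lambda$.

Fix $j$ and, by homogeneity, suppose that $\|H_j\|_2=1$. Flatness gives
$$\mathbb E\|H_j^*G_j\|_2^2=\mathbb E\|G_jH_j^*\|_2^2=\mathbb E\|G_j\|_2^2/n_j=1 .$$
By (1.1), each of $\mathbb E\|H_j^*T_j\|_2^2$, $\mathbb E\|T_jH_j^*\|_2^2$ and $\mathbb E\tau_j$ lies in $[(1-\varepsilon)/\lambda,1/\lambda]$. So the expectation of the right side of (4.1), without $R$, differs from $1-1/\lambda$ by at most $2\varepsilon/\lambda$.

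It remains to estimate $R$. By Lemma 1.1, the expectations of $\|T_jT_j^*H_j\|_2^2$ and $\|H_jT_j^*T_j\|_2^2$ are at most $2/\lambda^2$. Also $\tau_j^m\le\operatorname{tr}\big((T_j^*T_j)^m\big)/n_j$, so $\mathbb E\tau_j^m\le m!/\lambda^m$. Hence
$$\mathbb E\beta_j\le\mathbb E\tau_j^2+\lambda^36^5\,\mathbb E\tau_j^5\le(2+6^5\,5!)/\lambda^2 .$$
Thus $\mathbb E|R(H_j)|\le A/\lambda^2$ for an absolute $A$. The sum over $j$ in (4.3) therefore differs from $(1-1/\lambda)q_\Omega(H)$ by at most $\eta\,q_\Omega(H)$. This proves (4.2).

**Proof of Lemma 4.2:** The statement is invariant under multiplication of $T$, $U$ and $H$ on the left and on the right by fixed unitaries. Using a Borel choice of singular value decomposition, we may assume that $T=\operatorname{diag}(t_1,\dots,t_n)$ with $t_i\ge0$. Put
$$a_i=t_i^2,\qquad b_i=1-a_i,\qquad D=(I-T^2)^{1/2}.$$
For a set $S$ of indices, write $a_S=\prod_{i\in S}a_i$, and similarly for other families of numbers.

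*Step 1: a random permutation.* Give a permutation $\pi$ of a set $S$ the weight
$$w(\pi)=\prod_{\gamma\text{ a cycle of }\pi}(1-a_\gamma),$$
where fixed points count as cycles. Let $Z(S)$ be the total weight, with $Z(\emptyset)=1$. Expanding the product gives
$$Z(S)=\sum_{S'\subset S}a_{S'}\,(|S|-|S'|)!\sum_{\pi'\in\operatorname{Sym}(S')}(-1)^{|S'|}\operatorname{sgn}\pi' .$$
The inner sum vanishes when $|S'|\ge2$. So, for $S\ne\emptyset$,
$$Z(S)=|S|!-(|S|-1)!\sum_{i\in S}a_i. \tag{4.4}$$
In particular, $Z:=Z(\{1,\dots,n\})=n!\,(1-\tau)$. Choose a permutation $\pi$ of $\{1,\dots,n\}$ with probability $w(\pi)/Z$.

*Step 2: the unitary.* Let $\zeta_1,\dots,\zeta_n$ be uniformly distributed on the circle, independent of each other and of $\pi$. Define the unitary $W$ by $We_i=\zeta_ie_{\pi(i)}$, and form its matrix Möbius transform
$$V=D^{-1}(T+W)(I+TW)^{-1}D=T+DW(I+TW)^{-1}D .$$
As is classical, $V$ is unitary. Indeed, with $\xi'=W\xi$, it sends $D^{-1}(\xi+T\xi')$ to $D^{-1}(T\xi+\xi')$. These vectors have the same length because
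$$|\xi_i+t_i\xi_i'|^2-|t_i\xi_i+\xi_i'|^2=b_i(|\xi_i|^2-|\xi'_i|^2).$$

Expand $V-T=\sum_{m\ge0}(-1)^mDW(TW)^mD$. Its $(i,j)$ entry is zero unless $i$ and $j$ lie in the same cycle $\gamma$. In that case let $S$ be the set of indices strictly between $j$ and $i$ as one follows $\pi$ from $j$, with $S=\gamma\setminus\{j\}$ if $i=j$. Summing a geometric series gives
$$(V-T)_{ij}=\frac{(-1)^{|S|}\sqrt{b_ib_j}\;t_S\,\zeta_j\zeta_S}{1-(-1)^{|\gamma|}t_\gamma\zeta_\gamma}. \tag{4.5}$$
Given $\pi$, this has mean zero and mean square modulus $b_ib_ja_S/(1-a_\gamma)$. On the diagonal, (4.5) reads
$$V_{ii}-t_i=b_i\,t_{\gamma\setminus\{i\}}\,\varphi_\gamma,\qquad \varphi_\gamma=\frac{(-1)^{|\gamma|-1}\zeta_\gamma}{1-(-1)^{|\gamma|}t_\gamma\zeta_\gamma}. \tag{4.6}$$
Given $\pi$, the variables $\varphi_\gamma$ are independent, with $\mathbb E\varphi_\gamma=\mathbb E\varphi_\gamma^2=0$ and $\mathbb E|\varphi_\gamma|^2=1/(1-a_\gamma)$.

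We make one correction. For each cycle $\{i,j\}$ of length two, with $i<j$, multiply row $j$ of $V$ by $\overline{V_{jj}}/V_{jj}$ (by $1$ if $V_{jj}=0$). Call the resulting unitary $U$. The correction conjugates $V_{jj}$ and changes the modulus of no entry.

Given $\pi$, the law of $W$ is invariant under conjugation by diagonal unitaries. Such a conjugation acts in the same way on $V$ and leaves its diagonal unchanged, so it acts in the same way on $U$. Therefore the off-diagonal entries of $U$ have mean zero, and distinct entries of $U-T$ are uncorrelated unless both are diagonal. With (4.6), this shows that $\mathbb EU=T$.

*Step 3: the variances.* Fix $i\ne j$, and let $J$ be the set of the other $n-2$ indices. Let $E_m$ be the $m$-th elementary symmetric function of $(a_l)_{l\in J}$, so that $E_0=1$ and $E_{n-1}=0$.

A set $S\subset J$ with $m$ elements can be ordered in $m!$ ways to form a path from $j$ to $i$. Contract such a path, endpoints included, to a new point $*$, and put $a_*=0$. The permutations $\pi$ containing the path correspond bijectively to the permutations of $(J\setminus S)\cup\{*\}$. The contracted permutation has weight $w(\pi)/(1-a_\gamma)$, where $\gamma$ is the cycle containing the path. By (4.5) and (4.4),
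$$
\begin{aligned}
\frac{Z\,\mathbb E|U_{ij}|^2}{b_ib_j}
&=\sum_{m=0}^{n-2}m!\sum_{S\subset J,\ |S|=m}a_S\Big((n-m-1)!-(n-m-2)!\sum_{l\in J\setminus S}a_l\Big)\\
&=\sum_{m=0}^{n-2}\Big(m!\,(n-m-1)!\,E_m-(m+1)!\,(n-m-2)!\,E_{m+1}\Big)\\
&=(n-1)! .
\end{aligned}
$$
Thus, for $i\ne j$,
$$\mathbb E|(U-T)_{ij}|^2=\frac{b_ib_j}{n(1-\tau)}. \tag{4.7}$$
The columns of $U$ are unit vectors, so $\sum_i\mathbb E|(U-T)_{ij}|^2=b_j$. Since $\sum_ib_i=n(1-\tau)$, formula (4.7) holds for $i=j$ as well.

*Step 4: the remaining covariances.* For $i\ne j$ put $r_{ij}=\mathbb E(U_{ii}-t_i)\overline{(U_{jj}-t_j)}$. Only permutations with $i$ and $j$ in one cycle contribute. Cycles of length two contribute nothing, because of the correction and the identity $\mathbb E\varphi_\gamma^2=0$. So there is nothing to estimate if $n\le2$.

For $n\ge3$, (4.6) gives
$$r_{ij}=\frac{b_ib_jt_it_j}Z\sum_{\emptyset\ne S\subset J}(|S|+1)!\,a_S\,Z(J\setminus S).$$
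Let $\sigma$ be the average of $(a_l)_{l\in J}$. We have $Z(J\setminus S)\le|J\setminus S|!$, and Maclaurin's inequality gives $E_m\le\binom{n-2}m\sigma^m$. Hence
$$0\le r_{ij}\le\frac{t_it_j}{n(n-1)(1-\tau)}\sum_{m\ge1}(m+1)\sigma^m\le\frac{t_it_j}{n(n-1)}\cdot\frac{2\sigma}{(1-\tau)(1-\sigma)^2}.$$
Now $\sigma\le3\tau$, and both $\sigma$ and $\tau$ are at most $1-\delta$. So the last factor is at most $\kappa$, where $\kappa=29\tau$ if $\tau\le1/6$ and $\kappa=2\delta^{-3}$ otherwise. By the Cauchy–Schwarz inequality,
$$n\Big|\sum_{i\ne j}r_{ij}\overline{H_{ii}}H_{jj}\Big|\le\frac\kappa{n-1}\Big(\sum_it_i|H_{ii}|\Big)^2\le\frac32\kappa\tau\|H\|_2^2\le44\beta\|H\|_2^2. \tag{4.8}$$

Finally, for every $n$ and all $i,j$,
$$\Big|\frac{b_ib_j}{1-\tau}-(1+\tau-a_i-a_j)\Big|\le a_ia_j+\tau(a_i+a_j)+\frac{\tau^2}{1-\tau}\le a_i^2+a_j^2+3\beta .$$
Multiply by $|H_{ij}|^2$ and sum over $i$ and $j$. Together with (4.7) and (4.8), this yields (4.1) with the stated bound for $R$. The lemma and the theorem are proved. ∎

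**Remark 4.3.** The constants have not been optimized, and for small $d$ the bound of [W] is better than the one obtained here. We do not know the exact size of the second term in (0.1).

## 5. Appendix.

From now on $B=M_d$ with $d\ge3$. The first consequence concerns powers of a channel. Watrous' bound gives the same conclusion with $2\log d$ in place of $\log\log d+C$.

**Proposition 5.1.** *There is an absolute constant $C$ with the following property. If $\Phi$ is a unital channel and $\Phi\ge\alpha\Omega$, where $0<\alpha<1$, then $\Phi^m$ is mixed unitary for all $m\ge(\log\log d+C)/\alpha$.*

**Proof:** Write $\Phi=\alpha\Omega+(1-\alpha)\Psi$, where $\Psi$ is a unital channel. Since $\Psi\Omega=\Omega\Psi=\Omega^2=\Omega$,
$$\Phi^m=(1-\alpha)^m\Psi^m+\big(1-(1-\alpha)^m\big)\Omega .$$
By Theorem 4.1, $(1-\alpha)^m\le p_d$ in the stated range. ∎

By definition, $p_d$ is the largest $p$ for which $\Phi\ge(1-p)\Omega$ forces a unital channel $\Phi$ to be mixed unitary. Under a two-sided hypothesis the logarithm disappears.

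**Proposition 5.2.** *There is an absolute constant $c>0$ such that every unital channel $\Phi$ with $(1-c)\Omega\le\Phi\le(1+c)\Omega$ is mixed unitary.*

**Proof:** Let $\mathcal K$ be the set of $\Delta\in\mathcal L(M_d)$ with $\Delta(I)=\Delta^*(I)=0$ and $-\Omega\le\Delta\le\Omega$. For $\Delta\in\mathcal K$, both $\Omega+\Delta$ and $\Omega-\Delta$ are unital channels. Let $G$ and $G'$ be independent Gaussian series associated with them. Then $G+G'$ has independent complex Gaussian entries of variance $2/d$.

A real standard Gaussian $d\times d$ matrix has expected norm at most $2\sqrt d$ [DS]. So $\mathbb E\|G\|\le\mathbb E\|G+G'\|\le4$. By Markov's inequality, there is an absolute $\lambda$ for which $4\varepsilon+A/\lambda\le1/2$, in the notation of section 4.

Apply (4.2) to the channel $\Omega+\Delta\le2\Omega$. We get $\Lambda\in\mathcal U(M_d)$ with $\Delta-\lambda(\Lambda-\Omega)\in\frac12\mathcal K$. Iteration gives
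$$\Delta=\lambda\sum_{m\ge0}2^{-m}(\Lambda_m-\Omega),\qquad\Lambda_m\in\mathcal U(M_d).$$
Hence $\Omega+\Delta/(2\lambda)=\sum2^{-m-1}\Lambda_m$ is mixed unitary. Take $c=1/(2\lambda)$. ∎

**Remark.** The Choi matrix of $\Omega$ is $I/d$. So Proposition 5.2 gives, within the unital channels, a ball of mixed unitary channels of radius $c/d$ in the operator norm of Choi matrices. The radius supplied by [W] is of order $d^{-3}$. Beyond radius $1/d$, even complete positivity fails in the direction $\Omega-\mathrm{id}$.

The logarithm also disappears if the unitaries may act on a small auxiliary system, as for the factorizable maps of [HM]. For a map $\Lambda$ on $M_d\otimes M_k$, put
$$\Lambda^\flat(Y)=k^{-1}(\mathrm{id}\otimes\operatorname{tr})\,\Lambda(Y\otimes I).$$

**Proposition 5.3.** *There is an absolute constant $c>0$ with the following property. If $k\ge\log d$ and $\Phi$ is a unital channel on $M_d$, then $c\Phi+(1-c)\Omega=\Lambda^\flat$ for some mixed unitary channel $\Lambda$ on $M_d\otimes M_k$.*

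**Proof:** Let $(K_i)$ be a flat system for $\Phi$, and let $\widetilde\Phi$ be the channel of the flat system $(k^{-1/2}K_i\otimes e_{ab})$, where $e_{ab}$ are the matrix units of $M_k$. Its Gaussian series is $G=\sum K_i\otimes\Gamma_i$. Here the $\Gamma_i$ are independent $k\times k$ matrices with independent complex Gaussian entries of variance $1/k$.

By Wick's formula, $\mathbb E\operatorname{tr}(G^*G)^k$ is a combination of the traces of the operators (1.3), with $m=k$. The coefficients are nonnegative and have sum $\mathbb E\operatorname{tr}(\Gamma_1^*\Gamma_1)^k$.

A real standard Gaussian $k\times k$ matrix has norm greater than $2\sqrt k+t$ with probability at most $e^{-t^2/2}$ [DS]. So $\mathbb E\|\Gamma_1\|^{2k}\le C_1^k$ for an absolute $C_1$, and
$$\mathbb E\|G\|^{2k}\le dk\,C_1^k\le(2eC_1)^k .$$
Hence there is an absolute $\lambda$ for which $\eta\le1/(2\lambda)$ in (4.2), applied to $\widetilde\Phi$.

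The operation $\flat$ preserves the order and takes unital channels to unital channels. It sends $\widetilde\Phi$ to $\Phi$, and the completely depolarizing channel of $M_{dk}$ to that of $M_d$. Thus
$$\Lambda^\flat\le\frac1\lambda\Phi+\Big(1-\frac1{2\lambda}\Big)\Omega$$
for some $\Lambda\in\mathcal U(M_{dk})$. Proposition 2.1, with $\mathcal C=\{\Lambda^\flat:\Lambda\in\mathcal U(M_{dk})\}$, gives the result with $c=1/(2\lambda)$. ∎
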